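\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Nonperturbative density of states of nearly nested disordered $d$-wave superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the density of states (DOS) of a disordered 2D $d$-wave superconductor close to perfect nesting and unitarity, to all orders in the singular contribution of the $(\pi,\pi)$ diffusion mode. At large spin conductance the problem reduces to a sinh-Gordon equation driven by the random sublattice imbalance of the impurities. Dimensional reduction then gives the DOS in closed form as a function of the energy and of the gap of this mode. The excess weight of the low-energy peak is independent of the gap. As the symmetric point is approached, the peak changes from a Lorentzian into a Gaussian whose width is linear in the detuning, and finally into a $1/(|\epsilon|\ln^2|\epsilon|)$ singularity. We also locate the maximum of the non-monotonic DOS throughout the crossover.
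\end{abstract}

\maketitle

\textit{Introduction.}
Strong scatterers govern the low-temperature thermodynamics of the cuprates through the quasiparticle states that they create near the gap nodes. In two dimensions, the self-consistent T-matrix approximation (SCTMA) does not describe the density of states (DOS) $\nu(\epsilon)$ all the way to the Fermi level. The DOS is generically suppressed \cite{SF}, whereas a divergence was predicted for a half-filled band with infinitely strong impurities \cite{PL}. Yashenkin {\it et al.} \cite{YAGHK} traced the difference to a diffusion mode at ${\bf Q}=(\pi,\pi)$, which acquires a gap $\delta$ when either nesting or unitarity is lost. From the logarithmic weak-localization (WL) corrections they obtained a non-monotonic DOS with a maximum at $\epsilon\sim\delta/4$. Yang {\it et al.} \cite{Yang} then found a more singular diagram, with two $\pi$-diffusons, which contributes a Lorentzian of width $\delta$.

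Both results are of first order in the inverse spin conductance and cease to be small as $\delta\to0$. They also miss the behavior seen numerically in this limit. For impurities of strength $U$ one has $\delta\propto U^{-2}$, but the peak found in Ref.~\cite{AHZ} has width $\propto1/U$ and height $\propto U$. Beyond perturbation theory, Altland \cite{Altland} constructed a field theory of the nested system. Ostrovsky {\it et al.} \cite{Ostr} showed that vacancies add to the sigma model of a chiral metal a term describing their sublattice imbalance. For exact chiral symmetry, their renormalization-group estimate is $\nu\sim|\epsilon|^{-1}|\ln|\epsilon||^{-3/2}$. To our knowledge, the DOS in the crossover has not been obtained, and no closed expression is available even at $\delta=0$.

In this work we obtain the entire crossover function, Eq.~(\ref{main}) below. It contains the Lorentzian of Ref.~\cite{Yang} as its first perturbative term, explains the scaling found in Ref.~\cite{AHZ}, and gives the exponent $2$ instead of $3/2$ at $\delta=0$. The result is the leading term of a systematic expansion in the inverse number of fermion flavors, that is, in the inverse conductance. We derive it by the replica saddle-point method and do not claim mathematical rigor for this expansion. The step that solves the resulting nonlinear problem is a theorem.

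\textit{Model of dirty $d$-wave superconductor.}
On a square lattice of unit spacing, we write the clean Nambu Hamiltonian as $H_0=H_n+b_{\bf k}\tau_3$, where
\begin{gather}
H_n=\xi_{\bf k}\tau_3+\Delta_{\bf k}\tau_1,\qquad b_{\bf k}=-\mu-4t'c_xc_y,\nonumber\\
\xi_{\bf k}=-2t(c_x+c_y),\qquad \Delta_{\bf k}=\Delta_0(c_x-c_y),
\end{gather}
and $c_{x,y}=\cos k_{x,y}$. This covers the N1 and N2 models of Ref.~\cite{YAGHK}. The nested part $H_n$ connects opposite sublattices, while the detuning $b$ acts within each of them. With $s_{\bf r}=e^{i{\bf Qr}}=\pm1$, we have $sH_ns=\tau_2H_n\tau_2=-H_n$. We take $t,\Delta_0>0$ and exclude the special point $\Delta_0=2t$.

To control the calculation, we give the fermions $N$ flavors \cite{Wegner}. The numbers $n_{\bf r}$ of impurities on the sites are independent Poisson variables with mean $Nn_i$, where $0<n_i<1$. Each impurity adds the on-site potential $U\tau_3\otimes uu^T$ to the Hamiltonian $H$. The components of the real flavor vector $u$ are independent Gaussians of variance $1/N$. For $N=1$ and $U=\infty$ this is the usual model of unitary scatterers. The DOS per site and flavor is
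\begin{equation}
\nu(\epsilon)=\frac2\pi{\rm Re}\,g(0^+-i\epsilon),\qquad
g(\eta)=\frac{\overline{{\rm Tr}\,(\eta+iH)^{-1}}}{2NV},
\end{equation}
where $V$ is the number of sites and the bar denotes the disorder average.

\textit{Local self-consistent T-matrix approximation.}
We first average over the vectors $u$ at fixed $p_{\bf r}=n_{\bf r}/N$. Write $\det(\eta+iH)^{-R/2}$ as a Gaussian integral over $R$ replicas of a real field $\psi$. For impurity $j$, let $y_j\in\mathbf{R}^{2R}$ be the projection of $\psi_{{\bf r}_j}$ on $u_j$, and use
\[
e^{-iUy_j^T\tau_3y_j/2}\propto\int d\chi_j\,e^{i\chi_j^T\tau_3\chi_j/2U-i\chi_j^Ty_j}.
\]
The average over $u_j$ is now Gaussian. Afterwards the $\chi_j$ enter only through the positive symmetric $2R\times2R$ matrices $M_{\bf r}=N^{-1}\sum_{j\in{\bf r}}\chi_j\chi_j^T$. Changing variables to $M_{\bf r}$ produces the Wishart Jacobian $\det M_{\bf r}^{n_{\bf r}/2}$ times the invariant measure \cite{Fyod}. Integrating out $\psi$, we arrive at the weight $e^{-NS}$ with
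\begin{multline}
S=\tfrac12{\rm Tr}\ln(\eta+M+iH_0)\\
-\tfrac12\sum_{\bf r}{\rm tr}\left[p_{\bf r}\ln M_{\bf r}+\frac iU\tau_3M_{\bf r}\right].
\label{S}
\end{multline}
The replica-diagonal saddle point obeys
\begin{equation}
M_{\bf r}=p_{\bf r}\left[(\eta+M+iH_0)^{-1}_{\bf rr}-i\tau_3/U\right]^{-1}.
\label{sctma}
\end{equation}
This is the SCTMA for the self-energy $-iM_{\bf r}$, with the \emph{local} impurity concentration $p_{\bf r}$. At the saddle point $S=R\Psi$ and $g=\partial_\eta\overline\Psi/V$. The ordinary SCTMA replaces $p_{\bf r}$ by $n_i$. Although $p_{\bf r}-n_i\sim N^{-1/2}$, we shall see that this replacement fails near nesting.

\textit{Analysis of diffusion modes.}
Consider first the symmetric point $\eta=b=1/U=0$, $p_{\bf r}=n_i$. Put $\varepsilon_{\bf k}^2=\xi_{\bf k}^2+\Delta_{\bf k}^2$ and
\[
\langle f\rangle=\int\frac{d^2k}{(2\pi)^2}\frac{f_{\bf k}}{(\gamma^2+\varepsilon_{\bf k}^2)^2}.
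\]
Equation (\ref{sctma}) is solved by $M=\gamma$, with
\begin{equation}
n_i=\gamma g_0,\qquad g_0=\gamma\langle\gamma^2+\varepsilon^2\rangle=\pi\nu_0/2 .
\end{equation}
Here $\gamma$ is the relaxation rate and $\nu_0$ is the SCTMA plateau.

The propagator ${\cal G}=(\gamma+iH_n)^{-1}$ decays exponentially. It is proportional to $\tau_0$ within a sublattice, and is $i$ times a real combination of $\tau_1$ and $\tau_3$ between the sublattices. Thus ${\cal G}_{\bf rr'}({\cal G}_{\bf rr'})^\dagger=w_{\bf rr'}\tau_0$. We also have ${\cal G}^\dagger=s{\cal G}s$, and the Ward identity ${\cal G}+{\cal G}^\dagger=2\gamma{\cal GG}^\dagger$ gives $\sum_{\bf r'}w_{\bf rr'}=n_i/\gamma^2$. These relations turn the second variation of Eq.~(\ref{S}) into a sum of squared Hilbert-Schmidt norms,
\begin{equation}
S_2=\tfrac18\sum_{\bf rr'}\left\|\delta M_{\bf r}{\cal G}_{\bf rr'}-s_{\bf r}s_{\bf r'}{\cal G}_{\bf rr'}\delta M_{\bf r'}\right\|^2 .
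\label{S2}
\end{equation}

All gapless modes can be read off from Eq.~(\ref{S2}). The element of ${\cal G}$ between diagonal neighbors is $\gamma\langle c_xc_y(\gamma^2+\varepsilon^2)\rangle$. Symmetrizing under $c_x\to-c_x$ shows that it is nonzero for $\Delta_0\neq2t$. A zero mode is therefore constant on each of the sublattices $A$ and $B$. On the $x$ and $y$ bonds, ${\cal G}\propto f_3\tau_3\pm f_1\tau_1$ with $f_1f_3\neq0$, which requires $\delta M_B=-\tau_3\delta M_A\tau_3=-\tau_1\delta M_A\tau_1$. Only two solutions remain: the staggered $\tau_0$ mode ($\pi$-mode) and the uniform $\tau_2$ mode ($0$-mode). The $\tau_1$ and $\tau_3$ channels are massive at every momentum. Since $M$ is symmetric, the $0$-mode is antisymmetric in replica space and is absent from the saddle point.

For $\delta M_{\bf r}=\gamma s_{\bf r}\phi_{\bf r}$, Eq.~(\ref{S2}) gives, per replica,
\begin{equation}
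\frac{\gamma^2}4\sum_{\bf rr'}w_{\bf rr'}(\phi_{\bf r}-\phi_{\bf r'})^2\to\frac{g_0D}4\int d^2r\,(\nabla\phi)^2,
\label{grad}
\end{equation}
where, by Parseval's identity,
\[
D=\frac{\gamma^2}{2g_0}\sum_{\bf r}r^2w_{{\bf r}0}
=\frac{\gamma^2}{2g_0}\left\langle|\nabla_{\bf k}\xi|^2+|\nabla_{\bf k}\Delta|^2\right\rangle .
\]
The $0$-mode has the same stiffness, because $\tau_2{\cal G}_{\bf rr'}\tau_2=s_{\bf r}s_{\bf r'}{\cal G}_{\bf rr'}$. The dimensionless spin conductance is $\sigma=N\nu_0D$. In the nodal approximation, with Fermi and gap velocities $v_F$ and $v_g$, we recover the universal value $\pi^2\sigma=N(v_F/v_g+v_g/v_F)$.

\textit{Nonlinear equation for the $\pi$-mode.}
We now restore the perturbations and write the saddle point as
\[
M_{\bf r}=e^{a_{\bf r}}(\gamma+i\zeta_{\bf r}),\quad a_{\bf r}=s_{\bf r}\phi_{\bf r},\quad
\zeta_{\bf r}=\zeta_{3\bf r}\tau_3+\zeta_{1\bf r}\tau_1 .
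\]
Without any approximation,
\begin{multline}
\Psi=\sum_{\bf r}\left[(1-p_{\bf r})a_{\bf r}-\frac{p_{\bf r}}2\ln(\gamma^2+\zeta_{\bf r}^2)+\frac{e^{a_{\bf r}}\zeta_{3\bf r}}U\right]\\
+\tfrac12{\rm Tr}\ln\left[\gamma+i\zeta+e^{-a/2}(\eta+iH_0)e^{-a/2}\right].
\label{Psi}
\end{multline}
This functional has two exact properties. First, $H_n$ is multiplied only by $e^{\mp(\phi_{\bf r}-\phi_{\bf r'})/2}$. Apart from the linear term, $\phi$ itself thus appears only in products with $\eta$, $b$, or $1/U$. Second, conjugation by $s\tau_2$ shows that $\Psi$ is even under the simultaneous reversal of $\zeta$, $b$, and $1/U$.

We take $N\to\infty$ with $\eta\sim1/N$ and $b,1/U\sim N^{-1/2}$. As the solution will confirm, $\phi$ is then of order unity and varies on the length $N^{1/2}$. Its differences between neighboring sites and the massive field $\zeta$ are of order $N^{-1/2}$, up to logarithms. We therefore expand in these small quantities, but not in $\phi$. The expansion is local because ${\cal G}$ decays exponentially. We keep all terms of order $1/N$ per site; the rest are smaller by a further factor $N^{-1/2}$, again up to logarithms.

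The terms even in $\zeta$ alone and free of $b$ and $1/U$ give three contributions involving $\phi$. One is the gradient energy (\ref{grad}). The second is $\eta g_0e^{-s_{\bf r}\phi}$, or $\eta g_0\cosh\phi$ after averaging over the sublattices. The third follows from $\partial\Psi/\partial a_{\bf r}=\gamma g_0-p_{\bf r}$ and equals $-\rho_{\bf r}\phi_{\bf r}$, where $\rho_{\bf r}=s_{\bf r}(p_{\bf r}-n_i)$ is the sublattice imbalance. On the length scale of interest it is Gaussian white noise,
\begin{equation}
\overline{\rho({\bf r})\rho({\bf r'})}=(n_i/N)\,\delta^{(2)}({\bf r}-{\bf r'}).
\label{noise}
\end{equation}

By the second property, the remaining terms are quadratic in $\zeta$, $b$, and $1/U$, and to our accuracy they can be evaluated at constant $\phi$. The component $\zeta_1$ has no source, by the symmetry $k_x\leftrightarrow k_y$. Put $\zeta_3=\zeta_++s\zeta_-$. The $\tau_3$ perturbation under the logarithm then has a uniform part $X_+=\zeta_++b\cosh\phi$ and a staggered part $X_-=\zeta_--b\sinh\phi$, which do not mix at second order. They change $\varepsilon^2$ into $(\xi+X_+)^2+\Delta^2$ and $\xi^2+(\Delta\pm X_-)^2$, respectively. The contribution per site is thus
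\begin{multline*}
\tfrac12\langle(\gamma^2-\xi^2+\Delta^2)X_+^2\rangle+\tfrac12\langle(\gamma^2+\xi^2-\Delta^2)X_-^2\rangle\\
-\tfrac12\langle\gamma^2+\varepsilon^2\rangle(\zeta_+^2+\zeta_-^2)+\frac{\zeta_+\cosh\phi+\zeta_-\sinh\phi}U .
\end{multline*}
Up to a constant, this equals
\begin{multline*}
\gamma^2\langle b^2\rangle\sinh^2\phi-\langle\xi^2\rangle\zeta_+^2-\langle\Delta^2\rangle\zeta_-^2\\
+c\,\zeta_+\cosh\phi+c'\zeta_-\sinh\phi,
\end{multline*}
with $c=U^{-1}+\langle(\gamma^2-\xi^2+\Delta^2)b\rangle$ and $c'=c-2\gamma^2\langle b\rangle$. Its stationary value in $\zeta_\pm$ is a constant plus $(g_0\delta/4)\sinh^2\phi$, where
\begin{equation}
\delta=\frac1{g_0}\left[4\gamma^2\langle b^2\rangle+\frac{c^2}{\langle\xi^2\rangle}+\frac{c'^2}{\langle\Delta^2\rangle}\right].
\label{delta}
\end{equation}
With $l=\ln(\Lambda/\gamma)\gg1$ and $\Lambda$ the band cutoff, Eq.~(\ref{delta}) reproduces both estimates of Ref.~\cite{YAGHK}: $\delta\approx2\mu^2/(\gamma l)$ for $c=t'=0$, and $\delta\approx\gamma(4c/\pi\nu_0)^2$ for $b=0$. It also determines the $t'$ contribution, which those authors noted lies outside the nodal approximation.

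Collecting the terms, we find
\begin{gather}
\Psi=\int d^2r\left\{g_0\left[\frac D4(\nabla\phi)^2+{\cal V}(\phi)\right]-\rho\phi\right\},\nonumber\\
{\cal V}(\phi)=\eta\cosh\phi+\frac\delta4\sinh^2\phi .
\label{eff}
\end{gather}
Hence $g=g_0\overline{\cosh\phi}$, where $\phi$ solves the random sinh-Gordon equation
\begin{equation}
-D\nabla^2\phi+2\eta\sinh\phi+\frac\delta2\sinh2\phi=\frac{2\rho}{g_0}.
\label{SG}
\end{equation}
Its linearization is the $\pi$-diffuson, $Dq^2+2\eta+\delta$.

The strength of the source can be checked independently. For uniform $\phi$ and $\delta=0$, Eq.~(\ref{SG}) gives $NVg_0\sinh\phi=k/\eta$, where $k=\sum_{\bf r}s_{\bf r}n_{\bf r}$. Then ${\rm Tr}(\eta+iH)^{-1}\to2|k|/\eta$ as $\eta\to0$, and $2|k|$ is precisely the number of zero modes required by sublattice counting.

\textit{DOS in the crossover.}
Equation (\ref{SG}) has the form to which the dimensional reduction of Parisi and Sourlas \cite{PS} applies. This reduction has been used for exponentially small subgap tails in superconductors \cite{tails} and in chiral metals \cite{Ostr}. Here it yields the full DOS, because ${\cal V}$ is convex.

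We use the following theorem of Albeverio, De Vecchi, and Gubinelli \cite{ADG}. Let $m>0$, and let $W$ be a smooth, positive, convex function such that $W$, $W'$, and $W''$ grow at most exponentially. Let $\omega$ be unit white noise on the plane. Then $(m^2-\nabla^2)\phi+W'(\phi)=\omega$ has a unique solution in a space of continuous functions with exponential weight. At any point, this solution has probability density proportional to $\exp[-4\pi(m^2\phi^2/2+W)]$.

For real $\eta>0$ the function ${\cal V}-\eta\phi^2/4$ satisfies these hypotheses. Measuring lengths in units of $(g_0D/2)(N/n_i)^{1/2}$ normalizes both the Laplacian and the noise (\ref{noise}). The distribution of $\phi({\bf r})$ is therefore
\begin{equation}
P(\phi)\propto e^{-{\cal V}(\phi)/E_*},\qquad
E_*=\frac{n_i}{2\pi Ng_0^2D}=\frac\gamma{\pi^2\sigma}.
\label{P}
\end{equation}
The scale $E_*$ is the counterpart of the inverse vacancy time of Ref.~\cite{Ostr}. It is of order $1/N$, as are $\eta$ and $\delta$, which confirms the power counting above. With $z=\eta/E_*$ and $d=\delta/4E_*$,
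\begin{equation}
g=-g_0\,\partial_z\ln Z,\qquad Z(z)=\int d\phi\,e^{-z\cosh\phi-d\sinh^2\phi}.
\label{Z}
\end{equation}

Equation (\ref{Z}) can be continued to real energies. Indeed, $e^zZ$ is the Laplace transform of a positive, strictly decreasing function of $\cosh\phi-1$. The sine transform of such a function is positive, so $Z$ has no zeros for ${\rm Re}\,z\ge0$.

At $z=-ix$ we need ${\rm Re}(-Z'Z^*)/|Z|^2$. The numerator is a double integral over $\phi$ and $\phi'$ with the prefactor $(\cosh\phi+\cosh\phi')/2$. The substitution $X=\sinh\frac{\phi+\phi'}2$, $Y=\sinh\frac{\phi-\phi'}2$ transforms it into
\[
2\int dX\,dY\,e^{2ixXY-2d(X^2+Y^2+2X^2Y^2)}.
\]
Performing the Gaussian integral over $Y$ and setting $\sqrt2X=\sinh\theta$, we obtain our main result,
\begin{gather}
\nu(\epsilon)=\nu_0\,F\!\left(\frac\epsilon{E_*},\frac\delta{4E_*}\right),\nonumber\\
F(x,d)=\sqrt{\frac\pi d}\;
\frac{\int d\theta\,e^{-d\sinh^2\theta-(x^2/4d)\tanh^2\theta}}
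{\left|\int d\phi\,e^{ix\cosh\phi-d\sinh^2\phi}\right|^2}.
\label{main}
\end{gather}
Both integrals run over the real line. The DOS is manifestly positive, and $\mu$, $t'$, and $1/U$ enter it only through $\delta$. The height of the peak is
\begin{equation}
F(0,d)=\sqrt{\frac\pi d}\;\frac{e^{-d/2}}{K_0(d/2)},
\end{equation}
where $K_0$ is the modified Bessel function.

Equation (\ref{main}) also obeys a sum rule. We have $F-1=\partial_x\arg[e^{-ix}Z(-ix)]$. For $x>0$ this phase stays between $0$ and $\pi$, by the positivity of the sine transform. It starts at $0$ and tends to $\pi/4$, by stationary phase. Hence
\begin{equation}
\int d\epsilon\,[\nu(\epsilon)-\nu_0]=\frac\pi2\nu_0E_*=\frac{n_i}{\pi^2\sigma},
\end{equation}
where the integral covers the scaling region $|\epsilon|\ll\gamma$. Detuning redistributes the excess states but does not change their number.

\textit{Limiting cases.}
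For $\delta\gg E_*$ the distribution (\ref{P}) is narrow, with $\overline{\phi^2}=2E_*/(2\eta+\delta)$, and
\begin{equation}
\frac{\nu(\epsilon)}{\nu_0}\simeq1+\frac{E_*\delta}{\delta^2+4\epsilon^2}.
\label{lor}
\end{equation}
This is the line shape of Ref.~\cite{Yang}. The amplitude given there carries an additional cutoff-dependent factor $16/(2l-1)$. Ours is fixed by the Ward identity and agrees with the zero-mode count above.

For $\delta\ll E_*$ perturbation theory fails. When $x\sim\sqrt d$, both integrands in Eq.~(\ref{main}) are nearly constant on an interval of length $\ln(1/d)$. To logarithmic accuracy,
\begin{equation}
\frac{\nu(\epsilon)}{\nu_0}\simeq\sqrt{\frac{4\pi E_*}\delta}\;
\frac{\exp(-\epsilon^2/\delta E_*)}{\ln(E_*/\delta)} .
\label{gauss}
\end{equation}
The peak is now Gaussian. Its width $\sqrt{\delta E_*}$ is \emph{linear} in the detuning. In particular, for $b=0$ the width is $\propto1/U$ and the height is $\propto U/\ln U$. Up to the slowly varying logarithm, this is the scaling reported in Ref.~\cite{AHZ}.

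At $\delta=0$ we have $Z=2K_0(z)$, so that
\begin{equation}
F(x,0)=\frac2{\pi|x|\,[J_0^2(|x|)+Y_0^2(|x|)]},
\label{bessel}
\end{equation}
and $\nu\simeq n_i/(\pi^2\sigma|\epsilon|\ln^2|\epsilon/E_*|)$ for $|\epsilon|\ll E_*$. This is the functional form proposed by P\'epin and Lee \cite{PL}, with its amplitude and energy scale now set by the conductance. It differs from the exponent $3/2$ of Ref.~\cite{Ostr}, where the energy is renormalized by the Gaussian average of $e^\phi$. The actual distribution (\ref{P}) is flat for $|\phi|<\ln(1/z)$ and sharply cut off beyond. A similar failure of Gaussian averaging is known for random hopping models \cite{MDH}. Our exponent refers to the limit $\sigma\to\infty$ taken before $\epsilon/E_*\to0$.

A further check is provided by unequal mean concentrations $n_A$ and $n_B$ on the two sublattices. They multiply $P$ by $e^{\beta\phi}$, with $\beta=(n_A-n_B)/2g_0E_*$, and replace the index $0$ in Eq.~(\ref{bessel}) by $|\beta|$. For $\beta\gg1$ and $0<x<\beta$, the Debye asymptotics then gives
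\[
\ln F\simeq-2\beta\left[{\rm arccosh}(\beta/x)-\sqrt{1-x^2/\beta^2}\right].
\]
This reproduces the instanton action of Ref.~\cite{Ostr}.

\textit{WL correction and position of the maximum.}
It remains to consider fluctuations about the random saddle point. Each loop costs a factor $1/N$, and only the soft modes can enhance it. We parametrize them by $M\to e^{Y/2}Me^{Y/2}$. Since ${\rm tr}\ln M$ is linear in $Y$, the source $\rho$ generates no soft vertices. Every such vertex carries two gradients or a factor $\eta$ or $\delta$, while the propagators are at most of order $1/\sigma q^2$. Each loop therefore gives at most a logarithm divided by $\sigma$. In the scaling region this is a relative correction of order $N^{-1}\ln N$. The logarithms of Ref.~\cite{YAGHK} are among these subleading terms.

One of them is nevertheless important. For $\delta>0$ the $\pi$-mode is massive, so the saddle-point DOS and its gradient corrections are smooth, even functions of $\epsilon$. The $0$-mode, in contrast, stays gapless. A uniform transformation with $Y\propto\tau_2$ leaves every term of Eq.~(\ref{S}) invariant, except that $\eta\to\eta e^{-Y}$. In the background $\phi({\bf r})$, its kernel is thus $-D\nabla^2+2\eta\cosh\phi$. The mode has $R(R-1)/2$ components, and for $R\to0$ it adds
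\[
-\tfrac12{\rm Tr}\ln(-D\nabla^2+2\eta\cosh\phi)
\]
to $\ln\det(\eta+iH)=2N\Psi$. As $\eta\to0$, the relevant lengths exceed the correlation length of $\phi$, and $\cosh\phi$ can be replaced by its average $F(0,d)$. Differentiating with respect to $\eta$, we find for small $x$
\begin{equation}
\frac{\nu(\epsilon)}{\nu_0}=F(x,d)-\frac{F(0,d)}{4\pi^2\sigma}\ln\frac1{|x|}+\dots,
\label{WL}
\end{equation}
where the omitted terms are small and less singular. The WL suppression \cite{SF,YAGHK} thus carves a narrow dip in the center of the peak. Equation (\ref{WL}) holds while $\ln(1/|x|)\ll4\pi^2\sigma$. It does not describe the localized regime at still lower energies.

Let $\kappa_n$ be the cumulants of $\cosh\phi$ with the weight $e^{-d\sinh^2\phi}$. Then $F=\kappa_1-\kappa_3x^2/2+\dots$, and $\kappa_3>0$ because $\cosh\phi$ has a decreasing density. The maximum of Eq.~(\ref{WL}) lies at
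\begin{equation}
\epsilon_{\max}=E_*\sqrt{\frac{\kappa_1}{4\pi^2\sigma\kappa_3}} .
\end{equation}
From Eqs.~(\ref{lor}) and (\ref{gauss}), $\kappa_1/\kappa_3\simeq8d^3$ for $d\gg1$ and $\kappa_1/\kappa_3\simeq2d$ for $d\ll1$. Hence
\begin{equation}
\epsilon_{\max}\simeq
\begin{cases}
(\delta/4)\sqrt{\delta/2\gamma},& E_*\ll\delta\ll\gamma,\\[2pt]
E_*\sqrt{\delta/8\gamma},&\delta\ll E_*.
\end{cases}
\end{equation}
In the perturbative range the maximum lies below $\delta/4$ by the factor $\sqrt{\delta/2\gamma}$. This agrees with the observation in Ref.~\cite{YAGHK} that $\delta/4$ systematically exceeds the numerically determined position.

In conclusion, we have obtained the DOS of a 2D $d$-wave superconductor throughout the crossover from perfect nesting and unitarity to the generic case, at large spin conductance. The enhancement is produced by the nonlinear response of the $\pi$-mode to the sublattice imbalance of the impurities. It forms a peak of fixed excess weight whose height grows as a power of the inverse detuning, with a narrow WL dip at its center. The peak should be accompanied by a contrast $e^{2\phi}$ between the local DOS of the two sublattices, in domains of size $\sim\sqrt{D/E_*}$ when $|\epsilon|,\delta\sim E_*$. The flavor number enters Eq.~(\ref{main}) only through $\sigma$. For a single flavor, a large $\sigma$ must come from the anisotropy $v_F/v_g$; we have not estimated the corrections in that case. Extrapolation to $v_F/v_g\approx10$ gives $E_*\approx0.1\gamma$ as the scale on which to look for these effects in specific heat and tunneling measurements.

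\end{document}
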